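# Uniqueness for the Kolmogorov equation of the 2D Euler equations with transport noise and white noise data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Luo proved existence for the Kolmogorov equation of the 2D Euler equations under the enstrophy measure, with transport noise of coefficients $k^\perp/|k|^\gamma$, $\gamma>2$. We prove that their solution is unique when $2<\gamma\le 5/2$. It satisfies the energy equality, relaxes exponentially to equilibrium, and is the strong limit of the whole Galerkin sequence. For $2<\gamma<5/2$, uniqueness holds without any gradient estimate. In this range, white noise solutions of the stochastic Euler equations with square integrable densities are unique in law, but none of them is probabilistically strong. The main tool is a regularity estimate for the $n$-point Kraichnan operator whose constant does not depend on $n$.

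## 1. Introduction

### 1.1 Setting

We use the normalizations of [1]. Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $k^\perp=(k_2,-k_1)$. Split $\mathbb Z_0^2=\mathbb Z^2\setminus\{0\}$ into $\mathbb Z^2_+$ and $\mathbb Z^2_-=-\mathbb Z^2_+$. Let $e_k=\sqrt2\cos(2\pi k\cdot x)$ for $k\in\mathbb Z^2_+$ and $e_k=\sqrt2\sin(2\pi k\cdot x)$ for $k\in\mathbb Z^2_-$. All frequencies range over $\mathbb Z_0^2$. The equation is
$$d\omega+u(\omega)\cdot\nabla\omega\,dt+\sum_k\sigma_k\cdot\nabla\omega\circ dW^k=0, \tag{1}$$
$$\sigma_k=\frac{k^\perp}{\sqrt2\,|k|^\gamma}e_k,\qquad u(\omega)=2\pi\sum_k\xi_k\frac{k^\perp}{|k|^2}e_{-k},\qquad \xi_k=\omega(e_k).$$
Unless stated otherwise, $\alpha:=\gamma-2>0$.

Let $\mu$ be the law of mean-zero white noise, under which the $\xi_k$ are independent standard Gaussians. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of complex $L^2=L^2(\mu)$ and of the sequence spaces below. Inner products are linear in the first entry.

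Let $\mathcal P$ be the polynomials in the $\xi_k$, let $\partial_k=\partial/\partial\xi_k$, and let $\Pi_N$ project onto the modes $|k|_\infty\le N$. For a trigonometric polynomial $\phi$, the limit
$$\mathcal N(\phi)=\lim_{N\to\infty}\big(u(\Pi_N\omega)\cdot\nabla\Pi_N\omega\big)(\phi)$$
exists in every $L^r(\mu)$, $r<\infty$ (see [1] or Section 3). For $F\in\mathcal P$ put
$$A_kF=\sum_l\partial_lF\,(\sigma_k\cdot\nabla\omega)(e_l),\qquad GF=\sum_l\partial_lF\,\mathcal N(e_l),$$
$$S=-\tfrac12\sum_kA_k^2,\qquad L=-S-G.$$
Thus $L$ is the generator of (1). Each $A_k$ is skew-symmetric on $\mathcal P$, so $A_kF$ is defined by duality for $F\in L^2$. Set
$$\mathcal E(F)=\tfrac12\sum_k\|A_kF\|^2,\qquad V=\{F\in L^2:\mathcal E(F)<\infty\},\qquad \|F\|_V^2=\|F\|^2+\mathcal E(F).$$

A **weak solution** of the forward Kolmogorov equation with datum $\rho_0\in L^2$ is a function $\rho\in L^1(0,T;L^2)$ such that
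$$\langle\rho_t,F\rangle=\langle\rho_0,F\rangle+\int_0^t\langle\rho_s,LF\rangle\,ds\qquad\text{for all }F\in\mathcal P\text{ and a.e. }t. \tag{2}$$
An **energy solution** is a weak solution in $L^2(0,T;V)$.

Let $A_k^N$ and $G_N$ be the derivatives along $\Pi_N(\sigma_k\cdot\nabla\Pi_N\omega)$ and $\Pi_N(u(\Pi_N\omega)\cdot\nabla\Pi_N\omega)$. Put $L_N=\frac12\sum_{|k|\le N}(A_k^N)^2-G_N$. The Galerkin approximations of [1] solve $\partial_t\rho^N=L_N^*\rho^N$. Their data $\rho_0^N$ converge to $\rho_0$ in $L^2$ and are smooth functions of $\Pi_N\omega$ with polynomially growing derivatives.

### 1.2 Previous results

The main theorem of Flandoli and Luo [1, Theorem 1.1] gives, for $\gamma>2$, an energy solution with $2\int_0^T\mathcal E(\rho_t)\,dt\le\|\rho_0\|^2$. It is a weak limit of a subsequence of $\rho^N$. In [2] they construct white noise solutions of (1) and leave uniqueness for the Kolmogorov equation open. Their candidate for uniqueness was $\gamma=2$, but for that value a modified Galerkin scheme has only trivial limits [1, Theorem 1.3]. Luo and Zhu [4] extended the existence theory to the modified SQG equations.

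The related uniqueness results are of two kinds.

* **White noise data, additive noise.** Suitably rescaled transport noise converges to viscosity plus additive noise [3, 4]. Uniqueness is known for the limit equations and their relatives [4, 5, 6, 7]. There the symmetric part of the generator is an Ornstein–Uhlenbeck operator, which is diagonal in Fourier variables.
* **Transport noise, function-valued data.** Rough Kraichnan noise gives pathwise uniqueness for $L^p$ vorticity. See Coghi and Maurelli [8], Jiao and Luo [9], Bagnara and Galeati [10], who reach $p\ge1/(1-\alpha)$, and Luo and Tang [11] on the torus. These proofs use anomalous regularization of the vorticity, which fails for white noise solutions [12, Remark 1.2(ii)].

To my knowledge, uniqueness for (2), and uniqueness in law for white noise solutions of (1), were not known for any $\gamma>2$.

### 1.3 New results

**Theorem A.** *Let $2<\gamma\le5/2$ and $\rho_0\in L^2$.*

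*(a) There is exactly one energy solution. It belongs to $C([0,T];L^2)$ and satisfies, for every $t$,*
$$\|\rho_t\|^2+2\int_0^t\mathcal E(\rho_s)\,ds=\|\rho_0\|^2,\qquad \|\rho_t-\bar\rho\|\le e^{-\lambda t}\|\rho_0-\bar\rho\|. \tag{3}$$
*Here $\bar\rho=\int\rho_0\,d\mu$ and $\lambda=\lambda(\gamma)>0$. The solution maps form a strongly continuous Markov semigroup.*

*(b) The whole Galerkin sequence converges strongly:*
$$\sup_{t\le T}\|\rho^N_t-\rho_t\|^2+\sum_k\int_0^T\big\|\mathbf 1_{|k|\le N}A_k^N\rho_t^N-A_k\rho_t\big\|^2dt\longrightarrow0.$$

*(c) If $\gamma<5/2$, the closure of $(L,\mathcal P)$ generates a contraction semigroup $U_t$ on $L^2$, and $U_t^*\rho_0$ is the only weak solution. In particular every weak solution satisfies (3).*

The sign of $G$ plays no role, so the same holds for the backward equation.

A **white noise solution** of (1) on $[0,T]$ is a continuous adapted process of mean-zero distributions in $H^{-1-}(\mathbb T^2)$, on a filtered space carrying independent Brownian motions $W=(W^k)$, with the following two properties. First, $\omega_t$ has law $\rho_t\mu$ with $\sup_t\|\rho_t\|<\infty$. Second, for all trigonometric polynomials $\phi$,
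$$d\omega_t(\phi)=-\mathcal N(\phi)(\omega_t)\,dt+\tfrac12\sum_k\omega_t\big((\sigma_k\cdot\nabla)^2\phi\big)\,dt+\sum_k\omega_t(\sigma_k\cdot\nabla\phi)\,dW^k_t. \tag{4}$$
This is the notion of [2, Definition 1.1] with integrability exponent $2$. A solution is **strong** if it is adapted to the completed filtration generated by $\omega_0$ and $W$.

**Theorem B.** *Let $2<\gamma<5/2$ and let $\rho_0\in L^2$ be a probability density.*

*(a) A white noise solution with initial law $\rho_0\mu$ exists and is unique in law. It is a Markov process with transition semigroup $U_t$.*

*(b) No white noise solution is strong, and pathwise uniqueness fails.*

Both theorems rest on the next one. Let $\mathcal C_n$ be the $n$-th Wiener chaos and $\mathcal P_n=\mathcal P\cap\mathcal C_n$.

**Theorem C.** *For $\gamma>2$, the operator $S$ is essentially self-adjoint on $\mathcal P$, and its form domain is $V$. If $2<\gamma<3$, there is $\lambda>0$ such that for all $n\ge1$, $\theta\in[0,1]$ and $F\in\mathcal C_n\cap D(S^\theta)$,*
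$$\frac1n\sum_k|k|^{4\theta(1-\alpha)}\|\partial_kF\|^2\le\lambda^{-2\theta}\|S^\theta F\|^2. \tag{5}$$
*In particular, $\lambda\operatorname{Var}_\mu(F)\le\mathcal E(F)$ for all $F\in V$.*

Section 6 shows that $5/2$ is the exact threshold for the drift to be bounded, chaos by chaos, in the energy norm. It also treats $\gamma=2$ and the modified SQG equations. I do not decide uniqueness for $\gamma>5/2$.

**Ideas used from elsewhere.** The jump operator $J$ below governs the energy spectrum of a Kraichnan scalar [13, 14]. Lemma 2 is a lattice version of the flux estimates of [8, 12], proved by an inversion argument as in [16]. The $n$-point operators were studied for fixed $n$ in [15]. Controlling the flux between chaoses is the idea of the graded sector condition [17]; see also [6, 7]. Testing for strong solutions with correlated noises comes from Tsirelson's theory of noises and from [18].

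## 2. The diffusion part

Let $\chi_p=e^{2\pi ip\cdot x}$. Let $\mathcal H_n=\ell^2((\mathbb Z^2_0)^n)$, with basis $\chi_{p_1}\otimes\dots\otimes\chi_{p_n}$, and let $\mathcal D_n$ be the span of this basis. The multiple Wiener integral $f\mapsto F=I_n(f)/\sqrt{n!}$ identifies the symmetric tensors in $\mathcal H_n$ isometrically with $\mathcal C_n$, and those in $\mathcal D_n$ with $\mathcal P_n$. If $\Lambda$ denotes multiplication by $|p_1|$, then
$$\sum_k|k|^{2s}\|\partial_kF\|^2=n\|\Lambda^sf\|^2. \tag{6}$$

Put $X_k=\sigma_k\cdot\nabla$. Since $\xi_m=\partial_m+\partial_m^*$ and $X_k$ is skew-symmetric,
$$A_k=-\sum_{l,m}\langle X_ke_l,e_m\rangle\,\partial_m^*\partial_l.$$
So $A_k$ preserves each chaos, and acts on kernels as the sum of the operators $-X_k$ in the $n$ variables.

Define
$$c_{k,p}=\pi\frac{k^\perp\cdot p}{|k|^\gamma},\qquad y_k\chi_p=c_{k,p}\chi_{p+k},$$
and let $Y_k$ be the sum of the operators $y_k$ in the $n$ variables. It acts on arbitrary sequences. Terms involving the zero frequency always have coefficient zero. Note that $c_{k,p\pm k}=c_{k,p}$ and $y_k^*=-y_{-k}$.

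For $k\in\mathbb Z^2_+$ we have
$$X_k=i(y_k-y_{-k}),\qquad X_{-k}=y_k+y_{-k}. \tag{7}$$
Hence, in terms of kernels,
$$\mathcal E(f)=\sum_k\|Y_kf\|^2,\qquad S=\sum_kY_k^*Y_k.$$
We use these formulas also for nonsymmetric tensors. For $f\in\mathcal D_n$ the series for $Sf$ converges absolutely, because $c_{k,p\pm k}=c_{k,p}$ gives $\|Y_k^*Y_kf\|\le C_f|k|^{2-2\gamma}$.

Let $\mathcal V_n=\{f\in\mathcal H_n:\mathcal E(f)<\infty\}$. By Fatou's lemma, $\mathcal E$ is a closed form on $\mathcal V_n$. Its self-adjoint operator extends $S|_{\mathcal D_n}$. Consequently, if $S|_{\mathcal D_n}$ is essentially self-adjoint, then $\mathcal V_n=D(S^{1/2})$ and $\mathcal D_n$ is a core for $S^a$, $0\le a\le1$.

Finally, define $j(p,p)=0$ and
$$j(p,q)=c_{p-q,p}^2=\pi^2\frac{(q^\perp\cdot p)^2}{|p-q|^{2\gamma}},\qquad Ja(p)=\sum_qj(p,q)\big(a(q)-a(p)\big).$$
The kernel $j$ is symmetric. Invariance of the lattice under $k\mapsto k^\perp$ gives
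$$\sum_qj(p,q)=\nu|p|^2,\qquad \nu=\frac{\pi^2}2\sum_k|k|^{2-2\gamma}.$$

For $f\in\mathcal H_n$, write $f=\sum_p\chi_p\otimes f_p$ with $f_p\in\mathcal H_{n-1}$. The following inequality reduces the $n$-particle problem to the scalar operator $J$.

**Lemma 1.** *The operator $S|_{\mathcal D_n}$ is essentially self-adjoint. If $n\ge1$ and $f,h\in\mathcal H_n$ satisfy $\langle f,S\varphi\rangle=\langle h,\varphi\rangle$ for all $\varphi\in\mathcal D_n$, then $a(p)=\|f_p\|^2$ satisfies*
$$-Ja(p)\le\operatorname{Re}\langle h_p,f_p\rangle\qquad\text{for every }p. \tag{8}$$

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Primes denote objects on $\mathcal H_{n-1}$, so $Y_k=y_k\otimes1+1\otimes Y_k'$. The two cross terms in $\sum_kY_k^*Y_k$ agree after the substitution $k\mapsto-k$. Testing with $\chi_p\otimes\varphi$, $\varphi\in\mathcal D_{n-1}$, gives
$$\langle h_p,\varphi\rangle=\nu|p|^2\langle f_p,\varphi\rangle+\langle f_p,S'\varphi\rangle+2\sum_kc_{k,p}\langle f_{p-k},Y_k'\varphi\rangle.$$
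The last term has modulus at most $2\sqrt\nu\,|p|\,\|f\|\,\mathcal E'(\varphi)^{1/2}$. Thus $\varphi\mapsto\langle f_p,S'\varphi\rangle$ is bounded in the form norm.

By the induction hypothesis this bound extends to $\varphi\in D(S')$, and the spectral theorem gives $f_p\in\mathcal V_{n-1}$. We may therefore let $\varphi\to f_p$ in $\mathcal V_{n-1}$. Taking real parts and completing the square,
$$\operatorname{Re}\langle h_p,f_p\rangle=\sum_k\|Y_k'f_p+c_{k,p}f_{p-k}\|^2+\sum_kc_{k,p}^2\big(a(p)-a(p-k)\big).$$
This proves (8).

Now let $f$ be orthogonal to $(1+S)\mathcal D_n$. Then (8) with $h=-f$ gives $a\le Ja$. Since $a$ is nonnegative and summable, it attains its maximum, and at that point $Ja\le0$. Hence $f=0$. A nonnegative symmetric operator $S$ for which $1+S$ has dense range is essentially self-adjoint. ∎

**Lemma 2.** *Let $0<\alpha<1$ and $0<\eta<2$. There are $R,c>0$ such that $b(p)=\max(|p|,R)^{-\eta}$ satisfies*
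$$-Jb(p)\ge c\,|p|^{2-2\alpha-\eta}\qquad\text{for all }p.$$

*Proof.* First take $b_0(p)=|p|^{-\eta}$. Put $v=p/|p|$ and $\delta=1/|p|$. Symmetrizing in $\pm k$ and setting $z=\delta k$ gives
$$Jb_0(p)=\pi^2|p|^{2-2\alpha-\eta}\;\delta^2\sum_{z\in\delta\mathbb Z_0^2}\psi_v(z),$$
$$\psi_v(z)=\frac{(z^\perp\cdot v)^2}{|z|^{4+2\alpha}}\left(\frac{|v+z|^{-\eta}+|v-z|^{-\eta}}2-1\right),\qquad\psi_v(\pm v)=0.$$
Since $|z^\perp\cdot v|\le|z\pm v|$ and $\eta<2$, this function is jointly continuous in $(v,z)$ for $z\ne0$. Using Taylor's formula near $z=0$, we also get
$$|\psi_v(z)|\le C\min\big(|z|^{-2\alpha},|z|^{-2-2\alpha}\big).$$
The majorant is integrable and radially decreasing. So the Riemann sums converge, uniformly in $v$, to $I=\int_{\mathbb R^2}\psi_v$. This integral does not depend on $v$.

We claim that $I<0$. With $\zeta=v+z$ and $w(\zeta)=(\zeta^\perp\cdot v)^2|\zeta-v|^{-4-2\alpha}$,
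$$I=\lim_{\varepsilon\to0}\int_{|\zeta-v|>\varepsilon}w(\zeta)\big(|\zeta|^{-\eta}-1\big)\,d\zeta.$$
We may replace the domain by $\{|\zeta-v|^2>\varepsilon^2|\zeta|\}$. Indeed, the symmetric difference has area $O(\varepsilon^3)$, and the integrand is $O(\varepsilon^{-1-2\alpha})$ there.

The inversion $\zeta^*=\zeta/|\zeta|^2$ satisfies $|\zeta^*-v|=|\zeta-v|/|\zeta|$. It therefore preserves the new domain, and
$$w(\zeta^*)\,d\zeta^*=|\zeta|^{2\alpha-4}w(\zeta)\,d\zeta.$$
Mapping the unit disc to its exterior, we obtain
$$I=-\int_{|\zeta|>1}w(\zeta)\big(1-|\zeta|^{-\eta}\big)\big(1-|\zeta|^{\eta+2\alpha-4}\big)\,d\zeta<0.$$

Thus $b_0$ satisfies the required inequality for $|p|>R$, if $R$ is large. For such $p$ we have $Jb(p)\le Jb_0(p)$, because $b\le b_0$ with equality at $p$.

At each of the finitely many points $|p|\le R$, the function $b$ is maximal, and $j(p,q)>0$ for some $|q|>R$. Hence $Jb(p)<0$ there. Decreasing $c$ completes the proof. ∎

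**Proof of Theorem C.** The operator $S$ commutes with permutations, so the first assertion follows from Lemma 1.

Let $\alpha<1$ and $\eta=2-2\alpha$. Lemma 2 gives $0<b(p)\le|p|^{-\eta}$ with $-Jb\ge\lambda$ for some $\lambda>0$. For $f\in\mathcal D_n$, the function $a(p)=\|f_p\|^2$ has finite support. Symmetry of $j$ and (8) give
$$\lambda\|f\|^2\le-\sum_pa\,Jb=-\sum_pb\,Ja\le\sum_pb(p)\,\|(Sf)_p\|\,\|f_p\|\le\|\Lambda^{-\eta}Sf\|\,\|f\|.$$
Since $\mathcal D_n$ is a core, $\lambda\|f\|\le\|\Lambda^{-\eta}Sf\|$ on $D(S)$. In particular $S\ge\lambda$ on $\mathcal H_n$, and
$$\|S^{-1}\Lambda^\eta\varphi\|\le\lambda^{-1}\|\varphi\|\qquad(\varphi\in\mathcal D_n).$$
For $f\in D(S)$ it follows that
$$|\langle f,\Lambda^\eta\varphi\rangle|=|\langle Sf,S^{-1}\Lambda^\eta\varphi\rangle|\le\lambda^{-1}\|Sf\|\,\|\varphi\|.$$
Hence $\|\Lambda^\eta f\|\le\lambda^{-1}\|Sf\|$.

The Heinz inequality states that, for nonnegative self-adjoint operators, $\|M_1f\|\le\|M_2f\|$ on $D(M_2)$ implies $\|M_1^\theta f\|\le\|M_2^\theta f\|$ on $D(M_2^\theta)$ for $\theta\in[0,1]$. Therefore
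$$\|\Lambda^{2\theta(1-\alpha)}f\|\le\lambda^{-\theta}\|S^\theta f\|. \tag{9}$$
By (6), this is (5). The Poincaré inequality follows from $S\ge\lambda$ on each $\mathcal C_n$, $n\ge1$. ∎

## 3. The drift

### 3.1 Two formulas

Expanding $\omega=\sum_q\omega(\chi_q)\chi_{-q}$ and symmetrizing gives
$$\mathcal N(\chi_p)=I_2(B\chi_p),\qquad B\chi_p=\sum_{q+r=p}m(q,r)\,\chi_q\otimes\chi_r,$$
$$m(q,r)=-2\pi^2(q^\perp\cdot r)\big(|q|^{-2}-|r|^{-2}\big).$$
No Wick correction appears, since $q+r\neq0$.

If $q+r=p$, then $|q^\perp\cdot r|\le|p|\min(|q|,|r|)$. So $|m|\le C|p|/\min(|q|,|r|)$, and $|m|\le C|p|^2|q|^{-2}$ when $|q|>2|p|$. Consequently
$$\|B\chi_p\|^2\le C|p|^2\log(2|p|)\le C_s|p|^{2s}\qquad\text{for every }s>1. \tag{10}$$
All $L^r$ norms, $r<\infty$, are equivalent on a finite sum of chaoses. Thus (10) also justifies the limit defining $\mathcal N$.

Let $F\in\mathcal P_n$ and $H\in\mathcal P_{n+1}$ have kernels $f$ and $h$. The top chaos component of $GI_n(f)=n\sum_pI_{n-1}(f_p)\,I_2(B\chi_p)$ is $nI_{n+1}((B\otimes1)f)$. Hence
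$$\langle GF,H\rangle=n\sqrt{n+1}\,\big\langle(B\otimes1)f,h\big\rangle. \tag{11}$$

For the second formula, write $u(\omega)=\kappa\sum_k|k|^\alpha\xi_{-k}\sigma_k$ with $\kappa=-2\sqrt2\pi$; a formal version of the resulting expansion appears in [2]. For $F,H\in\mathcal P$ and large $N$,
$$\langle G_NF,H\rangle=\kappa\sum_{|k|_\infty\le N}|k|^\alpha\langle\xi_{-k}A_k^NF,H\rangle.$$
Since $\sigma_k\cdot\nabla e_{-k}=0$, the coefficients of $A_k^N$ and $A_k$ do not depend on $\xi_{-k}$. So the $k$-th term vanishes unless $F$ or $H$ depends on $\xi_{-k}$. For the finitely many remaining $k$, we have $A_k^NF=A_kF$ when $N$ is large. Moreover $A_k$ commutes with $\partial_{-k}$. Gaussian integration by parts now gives
$$\langle GF,H\rangle=g(F,H)-\overline{g(H,F)},\qquad g(F,H)=\kappa\sum_k|k|^\alpha\langle A_kF,\partial_{-k}H\rangle. \tag{12}$$
In particular, $G$ is skew-symmetric and maps $\mathcal P_n$ into $\mathcal C_{n-1}\oplus\mathcal C_{n+1}$. On $\mathcal P_n\times\mathcal P_{n+1}$ we have $\langle GF,H\rangle=g(F,H)$, which vanishes if $n=0$.

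### 3.2 Two estimates

**Lemma 3.** *(a) If $\alpha\le1/2$, then for $F\in\mathcal P_n$ and $H\in\mathcal P_{n+1}$,*
$$|g(F,H)|\le C\sqrt n\;\mathcal E(F)^{1/2}\,\mathcal E(H)^{1/2}. \tag{13}$$

*(b) If $\alpha<1/2$, there is $\tau\in(1/2,1)$ such that, for $n\ge1$, $a\in[0,\tau]$, $F\in\mathcal P_n$ and $H\in\mathcal C_{n\pm1}\cap D(S^a)$,*
$$|\langle GF,H\rangle|\le Cn^{3/2}\,\|S^{\tau-a}F\|\,\|S^aH\|. \tag{14}$$

*Proof.* (a) By Cauchy–Schwarz,
$$|g(F,H)|^2\le2\kappa^2\,\mathcal E(F)\sum_k|k|^{2\alpha}\|\partial_kH\|^2.$$
Since $\alpha\le1-\alpha$, we can apply (5) with $\theta=1/2$. By Theorem C, $g$ then extends continuously to $(V\cap\mathcal C_n)\times(V\cap\mathcal C_{n+1})$.

(b) Choose $s\in(1,2-2\alpha)$ and set $\tau=s/(2-2\alpha)$. Let $F\in\mathcal P_n$ and $H\in\mathcal P_{n+1}$, and write $h=\sum_{q,r}\chi_q\otimes\chi_r\otimes h_{q,r}$. By (10) and (11),
$$|g(F,H)|\le Cn^{3/2}\sum_p|p|^s\|f_p\|\Big(\sum_{q+r=p}\|h_{q,r}\|^2\Big)^{1/2}.$$
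The sum is at most $\|\Lambda^sf\|\,\|h\|$. It is also at most $C\|f\|\,\|\Lambda^sh\|$, because $|p|^s\le C(|q|^s+|r|^s)$ and $h$ is symmetric. By (9),
$$|g(F,H)|\le Cn^{3/2}\min\big(\|S^\tau F\|\,\|H\|,\ \|F\|\,\|S^\tau H\|\big).$$
This extends to $F,H\in D(S)$ in the same chaoses.

For $F,H$ with bounded spectral support, apply the three lines theorem to $z\mapsto g(S^{-z}F,S^{\bar z-\tau}H)$ on the strip $0\le\operatorname{Re}z\le\tau$. After removing the spectral cutoff, we obtain
$$|g(F,H)|\le Cn^{3/2}\|S^aF\|\,\|S^{\tau-a}H\|\qquad(0\le a\le\tau,\ \ F,H\in D(S)).$$
With (12), this proves (14) for polynomial $H$. The general case follows because $GF\in L^2$ and $\mathcal P_{n\pm1}$ is a core for $S^a$ on $\mathcal C_{n\pm1}$. ∎

Write $\rho^{(n)}$ for the projection of $\rho$ onto $\mathcal C_n$, with $\rho^{(-1)}=0$. Suppose that $\alpha\le1/2$ and that each $\rho^{(n)}$ lies in $V$. Then (12) gives, for $F\in\mathcal P_n$,
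$$\langle\rho,LF\rangle=-\mathcal E(\rho^{(n)},F)+g(\rho^{(n-1)},F)-\overline{g(F,\rho^{(n+1)})}. \tag{15}$$
The right side is continuous in $F\in V\cap\mathcal C_n$. At $F=\rho^{(n)}$ its real part is $-\mathcal E(\rho^{(n)})+\Phi_{n-1}(\rho)-\Phi_n(\rho)$, where
$$\Phi_n(\rho)=\operatorname{Re}g(\rho^{(n)},\rho^{(n+1)}),\qquad|\Phi_n(\rho)|\le C\sqrt n\,\big(\mathcal E(\rho^{(n)})+\mathcal E(\rho^{(n+1)})\big). \tag{16}$$

## 4. Proof of Theorem A

### 4.1 Existence

We recall the construction of [1] in the form needed for (b). The Galerkin vector fields are divergence free and tangent to spheres. By [1, Section 2], $\rho^N$ is given by a Markov semigroup preserving the Gaussian measure, and
$$\|\rho_t^N\|^2+\sum_{|k|\le N}\int_0^t\|A_k^N\rho^N_s\|^2ds=\|\rho^N_0\|^2. \tag{17}$$

Fix $F\in\mathcal P$. For each $k$, we have $(A_k^N)^2F=A_k^2F$ for large $N$. The identity $c_{k,p\pm k}=c_{k,p}$ gives $\|(A_k^N)^2F\|\le C_F|k|^{2-2\gamma}$, uniformly in $N$. Also $G_NF\to GF$. Hence $L_NF\to LF$ in $L^2$, and the functions $t\mapsto\langle\rho_t^N,F\rangle$ are uniformly Lipschitz.

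By Arzelà–Ascoli, every subsequence of $\rho^N$ has a further subsequence converging weakly in $L^2$, uniformly in $t$, to a weak solution $\rho$. By (17), the gradients $(\mathbf 1_{|k|\le N}A_k^N\rho^N)_k$ are bounded in $L^2(\mathbb Z_0^2\times[0,T];L^2)$. Testing against polynomials identifies their weak limit as $(A_k\rho)_k$. Thus $\rho$ is an energy solution.

### 4.2 Part (a)

Let $\rho$ be any energy solution and put $V_n=V\cap\mathcal C_n$. By (13) and (15), $\rho^{(n)}\in L^2(0,T;V_n)$ has a time derivative in $L^2(0,T;V_n^*)$. By the Lions–Magenes lemma, $\rho^{(n)}$ has a version in $C([0,T];\mathcal C_n)$, and the equation may be tested with $\rho^{(n)}$ itself. Summing over the chaoses $i\le n$ gives
$$\sum_{i\le n}\Big(\|\rho_t^{(i)}\|^2+2\int_0^t\mathcal E(\rho^{(i)}_s)\,ds-\|\rho_0^{(i)}\|^2\Big)=-2\int_0^t\Phi_n(\rho_s)\,ds.$$
The numbers $E_n=\int_0^T\mathcal E(\rho_s^{(n)})\,ds$ are summable, so $\liminf_n\sqrt n\,(E_n+E_{n+1})=0$. By (16), the right side tends to zero along a subsequence, uniformly in $t$. This proves the energy equality for every $t$.

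Applying the equality to the difference of two solutions proves uniqueness. The solution is weakly continuous and has continuous norm, so it is strongly continuous.

The mean is conserved because $L1=0$. By the Poincaré inequality,
$$\frac d{dt}\|\rho_t-\bar\rho\|^2=-2\mathcal E(\rho_t)\le-2\lambda\|\rho_t-\bar\rho\|^2,$$
which completes (3).

Uniqueness gives the semigroup property, and constants are stationary. If $0\le\rho_0\le1$, we can choose $0\le\rho_0^N\le1$. Then $0\le\rho_t^N\le1$, and hence $0\le\rho_t\le1$.

### 4.3 Part (b)

By uniqueness, the weak convergences of Section 4.1 hold along the whole sequence. If $t_N\to t$, then
$$\Big(\rho^N_{t_N},\ \big(\mathbf 1_{[0,t_N]}\mathbf 1_{|k|\le N}A_k^N\rho^N\big)_k\Big)\rightharpoonup\Big(\rho_t,\ \big(\mathbf 1_{[0,t]}A_k\rho\big)_k\Big)$$
in $L^2\oplus L^2(\mathbb Z^2_0\times[0,T];L^2)$. By (17) and (3), the norms of the two sides are $\|\rho_0^N\|$ and $\|\rho_0\|$. So the convergence is strong.

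Taking $t_N=T$ gives convergence of the gradients. Since the convergent sequence $t_N$ was arbitrary and $\rho$ is continuous, we also get $\sup_t\|\rho_t^N-\rho_t\|\to0$.

### 4.4 Part (c)

Let $\alpha<1/2$ and let $\rho\in L^2$ be orthogonal to $(1-L)\mathcal P$. We show that $\rho=0$. Testing with $1$ gives $\rho^{(0)}=0$.

*Step 1: the energies $\mathcal E(\rho^{(n)})$ are finite and grow at most polynomially.* Suppose that, for some $a\in[0,\tau]$ and $K\ge0$,
$$\|S^a\rho^{(n)}\|\le Cn^K\qquad\text{for all }n\ge1.$$
This holds for $a=0$. By (14), for $F\in\mathcal P_n$,
$$|\langle\rho^{(n)},(1+S)F\rangle|=|\langle\rho,GF\rangle|\le C'n^{K+3/2}\|S^{\tau-a}F\|.$$
Since $\mathcal P_n$ is a core, the bound on the left side extends to $F\in\mathcal C_n\cap D(S)$. The spectral theorem then gives
$$\|S^{a+1-\tau}\rho^{(n)}\|\le C'n^{K+3/2}.$$
Each application increases $a$ by $1-\tau>0$. Because $\tau>1/2$, we reach some $a\ge1/2$ after finitely many steps. As $S\ge\lambda$ on $\mathcal C_n$, the claim follows.

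*Step 2: polynomial growth forces $\rho=0$.* Put $Z_n=\sum_{i\le n}\|\rho^{(i)}\|_V^2$. By Step 1, we may use (15) with $F=\rho^{(i)}$. Summing over $i\le n$ gives $Z_n=-\Phi_n(\rho)$. By (16),
$$Z_{n-1}\le Z_n\le C\sqrt n\,(Z_{n+1}-Z_{n-1}),$$
and therefore
$$Z_{n+1}\ge\Big(1+\frac1{C\sqrt n}\Big)Z_{n-1}.$$
If some $Z_n$ were positive, then $Z_n\ge e^{c\sqrt n}$ for some $c>0$ and all large $n$. This contradicts Step 1, so $\rho=0$.

*Step 3: the evolution equation.* We have $\operatorname{Re}\langle LF,F\rangle=-\mathcal E(F)\le0$, and $(1-L)\mathcal P$ is dense. By the Lumer–Phillips theorem, the closure $\bar L$ generates a contraction semigroup $U_t$. The function $U_t^*\rho_0$ is a weak solution.

Let $\rho$ be a weak solution with zero datum, and put $w_t=\int_0^t\rho_s\,ds$. Then $w$ is continuous in $L^2$, and
$$\langle w_t,F\rangle=\int_0^t\langle w_s,\bar LF\rangle\,ds$$
for $F\in\mathcal P$, hence for all $F\in D(\bar L)$. For such $F$, the function $s\mapsto\langle w_s,U_{t-s}F\rangle$ is differentiable with derivative zero. Thus $w=0$, and so $\rho=0$. ∎

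## 5. Proof of Theorem B

### 5.1 Existence and uniqueness in law

By [2, Theorem 1.3], equation (4) has a solution with all one-time laws equal to $\mu$, provided the fields are smooth and divergence free and
$$\sum_k\|\sigma_k\|_\infty^2+\sum_k\|\sigma_k\cdot\nabla\sigma_k\|_\infty<\infty.$$
These conditions hold for $\gamma>2$. The spatial mean is conserved and does not enter the equation, so it can be subtracted.

Multiply the underlying probability measure by $\rho_0(\omega_0)$. The $W^k$ remain independent Brownian motions. Since $|\mathbb E[\rho_0(\omega_0)F(\omega_t)]|\le\|\rho_0\|\,\|F\|$, the new one-time densities have norm at most $\|\rho_0\|$. This proves existence.

Now take any white noise solution, with filtration $(\mathcal F_t)$. For $F\in\mathcal C_0\oplus\dots\oplus\mathcal C_n$,
$$\mathbb E|F(\omega_t)|^2\le\|\rho_t\|\,\|F\|_{L^4(\mu)}^2\le C_n\|F\|^2. \tag{18}$$
Itô's formula and (18) show that $F(\omega_t)-\int_0^tLF(\omega_s)\,ds$ is a martingale for each $F\in\mathcal P$.

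Fix $s$ and a bounded nonnegative $\mathcal F_s$-measurable variable $Z$. For $t\ge s$, the measure $\mathbb E[Z\mathbf 1_{\{\omega_t\in\cdot\}}]$ has a density $\rho^Z_t\le\|Z\|_\infty\rho_t$. By the martingale property, $\rho^Z$ is a weakly continuous weak solution on $[s,T]$. Theorem A(c) gives $\rho_t^Z=U_{t-s}^*\rho_s^Z$. Since $Z$ is arbitrary,
$$\mathbb E[F(\omega_t)\mid\mathcal F_s]=(U_{t-s}F)(\omega_s)\qquad(F\in L^2).$$
This is the Markov property, and it determines all finite-dimensional distributions.

### 5.2 There is no strong solution

Suppose that $\omega=\Psi(\omega_0,W)$ is strong. Let $\widetilde W$ be a copy of $W$ independent of $(\omega_0,W)$. For $0<r<1$ set
$$W^r=rW+\sqrt{1-r^2}\,\widetilde W,\qquad\omega^r=\Psi(\omega_0,W^r).$$
In the filtration generated by $(\omega_0,W,\widetilde W)$, the processes $\omega$ and $\omega^r$ solve (4), driven by $W$ and $W^r$ respectively. They have the same law.

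Put $Q_p(t)=\mathbb E\big[\omega_t(\chi_p)\,\overline{\omega^r_t(\chi_p)}\big]$, and fix $s\in(1,2-2\alpha)$. Itô's formula and (7) give
$$Q_p'=-2\nu|p|^2Q_p+2r\sum_qj(p,q)Q_q+R_p,$$
where $R_p$ collects the two terms containing $\mathcal N(\chi_p)$. By (10) and (18), $|Q_p|\le C$ and $|R_p|\le C|p|^s$, uniformly in $t$ and $r$.

Choose $\zeta\in C_c^1(0,T)$ with $\zeta\ge0$ and $\int\zeta=1$, and put $d_p=|\int\zeta Q_p\,dt|$. Integration by parts in time gives
$$\nu|p|^2d_p\le r\sum_qj(p,q)\,d_q+C|p|^s.$$
Lemma 2 with $\eta=2-2\alpha-s$ gives a positive function $b$, tending to zero at infinity, such that
$$\nu|p|^2b(p)\ge r\sum_qj(p,q)\,b(q)+c|p|^s.$$
Hence the bounded sequence $v=d-(C/c)b$ satisfies $\sup v\le r\sup v$, so $v\le0$. Thus $d_p\le(C/c)\,b(p)$, uniformly in $r$.

For fixed $t$ and $p$, the variable $\omega_t(\chi_p)$ is a square integrable function of $(\omega_0,W)$. Strong continuity of the Ornstein–Uhlenbeck semigroup in the variable $W$ gives $Q_p(t)\to\mathbb E|\omega_t(\chi_p)|^2$ as $r\to1$. Therefore
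$$\int_0^T\zeta(t)\,\mathbb E|\omega_t(\chi_p)|^2\,dt\le(C/c)\,b(p)\longrightarrow0\qquad(|p|\to\infty).$$

On the other hand, the functions $|\omega(\chi_p)|^2-1$, $p\in\mathbb Z^2_+$, are orthonormal in $L^2(\mu)$. Since $\rho_t\in L^2$, Bessel's inequality gives $\mathbb E|\omega_t(\chi_p)|^2\to1$ for each $t$. By dominated convergence the integral above tends to $1$, a contradiction.

Finally, apply the Yamada–Watanabe construction (see [19]). It realizes two copies of a solution, conditionally independent given $(\omega_0,W)$, as solutions on one filtered space. If they agreed almost surely, the solution would be strong. So pathwise uniqueness fails. ∎

## 6. Complements

### 6.1 The exponent $5/2$ is sharp for the drift estimate

**Proposition 4.** *If $\gamma>5/2$, there is no constant $C$ such that $|\langle GF,H\rangle|\le C\|F\|_V\|H\|_V$ for all $F\in\mathcal P_2$ and $H\in\mathcal P_3$.*

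*Proof.* For a symmetric $\psi\in C_c^\infty((\mathbb R^2\setminus\{0\})^n)$ and $K\ge1$, put
$$\psi_K(p)=\psi(p/K)\,\mathbf 1_{p_1+\dots+p_n=0}.$$
Then $\|\psi_K\|^2\le CK^{2n-2}$. Let $p^{[i]}$ be $p$ with $p_i$ replaced by $p_i-k$. We have
$$Y_k\psi_K(p)=\mathbf 1_{p_1+\dots+p_n=k}\sum_ic_{k,p_i}\,\psi(p^{[i]}/K).$$
This is nonzero at no more than $CK^{2n-2}$ points. At each of them, $|c_{k,p_i}|\le CK|k|^{1-\gamma}$ and $\sum_ic_{k,p_i}=0$. Subtracting $\psi(p/K)$ in each term gives $|Y_k\psi_K|\le C|k|^{1-\gamma}\min(K,|k|)$. Hence
$$\mathcal E(\psi_K)\le CK^{2n-2}\sum_k|k|^{-2-2\alpha}\min(K,|k|)^2=o(K^{2n-1}).$$
The last step is dominated convergence, using $\min(K,|k|)^2/K\le|k|$ and $\alpha>1/2$.

Choose non-collinear vectors $q_0,r_0,s_0$ with zero sum and three distinct lengths. Let $\varphi$ and $\psi$ be nonnegative symmetric bump functions, concentrated near the permutations of $(-s_0,s_0)$ and of $(q_0,r_0,s_0)$ respectively, and positive at these points. Let $F_K$ and $H_K$ have kernels $\varphi_K$ and $\psi_K$. Then $\|F_K\|_V\|H_K\|_V=o(K^4)$.

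If the bumps are narrow enough, only pairs $(q,r)$ with $(q,r)/K$ near $(q_0,r_0)$ or $(r_0,q_0)$ contribute to (11). The function $m$ is symmetric, homogeneous of degree zero, and nonzero at $(q_0,r_0)$. So all contributions have the same sign, and $|\langle GF_K,H_K\rangle|\ge cK^4$ for large $K$. ∎

### 6.2 The case $\gamma=2$

**Proposition 5.** *If $\gamma=2$, then $V$ consists of the constants.*

*Proof.* Here $\sum_kc_{k,p}^2=\infty$ for every $p$, so $\mathcal V_1=\{0\}$. Let $n\ge2$ and $f\in\mathcal V_n$. For each $p$, the sequence
$$Y_k'f_p=(Y_kf)_p-c_{k,p}f_{p-k}$$
is square summable in $k$, because $\sup_k|c_{k,p}|<\infty$. Hence $f_p\in\mathcal V_{n-1}$, and induction gives $f=0$. ∎

By [1, Theorem 1.1(i), (ii)], limits of the original Galerkin scheme lie in $L^2(0,T;V)$ also when $\gamma=2$. The scheme conserves the mean, so these limits equal $\bar\rho$. The modification of the scheme in [1, Theorem 1.3] is therefore unnecessary.

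### 6.3 Modified SQG equations

**Proposition 6.** *Replace $|k|^{-2}$ by $|k|^{\beta-2}$ in the definition of $u$, where $0<\beta<1$. Then Theorem A(a), (b) hold for $2<\gamma\le(5-\beta)/2$. Theorems A(c) and B hold for $2<\gamma<(5-\beta)/2$.*

*Proof.* Section 2 does not involve $u$. In (12), $|k|^\alpha$ becomes $|k|^{\alpha+\beta}$, so (13) holds when $\alpha+\beta\le1-\alpha$.

The bounds on $m$ become $C|p|\min(|q|,|r|)^{\beta-1}$ and, for $|q|>2|p|$, $C|p|^2|q|^{\beta-2}$. They give $\|B\chi_p\|\le C|p|^{1+\beta}$. In Lemma 3(b) and Section 5.2 we therefore choose $s\in(1+\beta,2-2\alpha)$.

The Galerkin fields are still divergence free and tangent to spheres, which is what (17) uses. A solution with all one-time laws equal to $\mu$ exists for any radial square summable noise coefficients [4, Theorem 1.1]; a linear time change matches the normalization of $u$. The proofs use no other property of the drift. ∎
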